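\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Balanced polytopes and balanced spheres]{Balanced $4$-polytopes have fewer faces than balanced $3$-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there is an $\eps>0$ such that, for large $n$, a balanced simplicial $4$-polytope on $n$ vertices has at most $(3/8-\eps)n^2$ edges. Balanced $3$-spheres can have $(3/8-o(1))n^2$ edges, so balanced polytopes and balanced spheres do not have the same $f$-vectors. It also follows that there are only finitely many balanced neighborly $4$-polytopes, and that the same gap occurs for the graded Betti numbers in the second strand. The obstruction applies to proper colorings with any bounded number of colors.
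\end{abstract}
\maketitle

\section{Introduction}
Face numbers do not distinguish simplicial polytopes from simplicial spheres. The upper bound theorem holds for both \cite{McM,St75}, and so does the $g$-theorem \cite{BL,St80,Adi,PP}. On the algebraic side, Migliore and Nagel \cite{MN} determined the largest graded Betti numbers of Stanley-Reisner rings of simplicial polytopes. One would like to know how much of this picture survives for \emph{balanced} complexes, which were introduced by Stanley \cite{St79}.

Lower bounds in the balanced setting are well understood (see e.g., \cite{GKN,KN,JKM}). Much less is known about upper bounds. Juhnke-Kubitzke and Venturello \cite{JKV} bounded the graded Betti numbers of a balanced complex by those of the skeleta of the clique complex of a complete multipartite graph. Among spheres, the natural candidates for extremal examples are the \emph{balanced neighborly} ones. Zheng \cite{Zhe} raised the question of which balanced neighborly spheres and polytopes exist, and she found such a $3$-sphere on $16$ vertices. Pfeifle \cite{Pfe} showed that this sphere is not polytopal. To our knowledge, no inequality on face numbers was known that holds for balanced polytopes and fails for balanced spheres. Such inequalities exist in the centrally symmetric setting \cite{BN,Joc,NZ}. They come from a linear condition on the coordinates of the vertices, which has no counterpart for a coloring.

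We show that the upper bound problems for balanced $4$-polytopes and balanced $3$-spheres have different answers, already in the leading term. The article is organized as follows:
\begin{itemize}
\item Section \ref{sec:prel} collects notation and two tools from Ramsey theory.
\item In Section \ref{sec:grids} we study \emph{grids}, which are joins of two paths in the boundary of a subpolytope.
\item In Section \ref{sec:links} we show that, if almost all bichromatic pairs are edges, then almost every triangle contains an edge whose link has linear length (Proposition \ref{prop:heavy}).
\item Section \ref{sec:main} contains the main result: a properly colored simplicial $4$-polytope misses a positive fraction of the edges that the coloring allows (Theorem \ref{thm:main}).
\item In Section \ref{sec:spheres} we check that spheres obey no such restriction (Theorem \ref{thm:spheres}).
\item The consequences for $f$-vectors, neighborly polytopes and graded Betti numbers are drawn in Section \ref{sec:cons}.
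\end{itemize}
The main theorem concerns dimension four only, and its constant is not explicit. We conjecture the optimal value in Section \ref{sec:cons}.

\section{Preliminaries}\label{sec:prel}
\subsection{Balanced complexes}
A $(d-1)$-dimensional simplicial complex is \emph{balanced} if its graph is properly colored with $d$ colors. A simplicial polytope is balanced if its boundary complex is. We write $f_i$ for the number of $i$-dimensional faces. The \emph{flag $f$-vector} counts faces by their sets of colors. A $3$-sphere on $n$ vertices satisfies $f_3=f_1-n$ and $f_2=2f_3$. If it is balanced, then $f_1\le 3n^2/8$. It is \emph{balanced neighborly} if every bichromatic pair of vertices is an edge. In that case all color classes have the same size \cite[Section 2]{Zhe}, so $f_1=3n^2/8$.

\begin{example}\label{ex:join}
If $4$ divides $n$ and $n\ge8$, the join of two cycles of length $n/2$ is the boundary of a balanced $4$-polytope with $n^2/4+n$ edges.
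\end{example}

\subsection{Vertices as linear forms}
Let $P$ be a simplicial $4$-polytope with vertex set $V$ and $n=|V|$. We homogenize, so that $V\subseteq\RR^5$, and perturb, so that any five vertices are linearly independent. Brackets $[\ \cdot\ ]$ denote determinants. We regard vectors as linear forms on the dual space, whose elements we call \emph{points}. We abbreviate $\{v,t\}$ to $vt$ and $A\cup\{b\}$ to $A\cup b$.

For $\sigma\subseteq U\subseteq V$, we call $\sigma$ a \emph{face of $U$} if at some point all of $\sigma$ vanishes and all of $U\setminus\sigma$ is positive. For $|U|\ge5$ these faces form a $3$-sphere, which is determined by signs of determinants. Unless a set $U$ is named, edges, triangles and facets are those of $P$. The \emph{degree} of an edge is the length of its link. Since vertex links are planar,
\begin{equation}\label{eq:deg}
\sum_{u}\deg(vu)<6n\qquad\text{for every vertex }v.
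\end{equation}
A set $A$ is \emph{convex along} a pair of vertices $f$ if $f\cup a$ is a face of $A\cup f$ for all $a\in A$. Projecting along $f$ then turns $A$ into the vertex set of a convex polygon, which gives $A$ a cyclic order.

\subsection{Homogeneous sequences}
We fix a finite family $\Phi$ of semialgebraic relations on tuples of vectors. It contains the relation $[u_1,\dots,u_5]>0$, and its other members are specified in the appendix. A sequence $T$ of distinct vertices is \emph{homogeneous over} a set $A$ if it avoids $A$ and no relation in $\Phi$ with arguments in $A\cup T$ changes its truth value when the indices of the entries of $T$ are changed in an order-preserving way. The same definition applies to sequences of disjoint ordered pairs of vertices. A \emph{pair of $T$} consists of two entries of $T$, taken in increasing order.

By Ramsey's theorem, if $|A|$ is bounded, then every sufficiently long sequence has a long subsequence that is homogeneous over $A$. The next lemma provides sequences that serve for all $A$ at once. It is a finite form of the shrinking of indiscernible sequences in model theory (see e.g., \cite{Sim}), and we prove it in the appendix.

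\begin{lemma}\label{lem:windows}
Let $L,K\ge1$ and $\eta>0$. Every sufficiently large set $S$ of vertices, or of disjoint ordered pairs of vertices, contains disjoint sequences of length $L$, called \emph{windows}, with the following property. For every set $A$ of at most $K$ vertices, at least $(1-\eta)|S|$ elements of $S$ lie in windows that are homogeneous over $A$.
\end{lemma}

\begin{lemma}[{\cite[Section 4]{FPS}}]\label{lem:reg}
Let $\mathcal R$ be a semialgebraic relation of bounded complexity between two sets of at most $n$ vectors in $\RR^5$, and let $\eta>0$. Both sets have partitions into boundedly many parts such that all but $\eta n^2$ pairs lie in products of two parts that are contained in $\mathcal R$ or disjoint from it.
\end{lemma}

\section{Grids}\label{sec:grids}
Joins of two paths are the standard source of $3$-spheres with many faces (see e.g., \cite{NSW}). In this section we find them in subpolytopes of $P$ and describe how further vertices can lie relative to them. We begin with a version of Gale's evenness condition.

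\begin{lemma}\label{lem:gale}
Let $T$ be homogeneous over $A$, where $|A|\ge3$, and let $\sigma\subseteq A$. If $\sigma\cup t$ is a face of $P$ for an entry $t$ of $T$ that is neither first nor last, then $\sigma\cup f$ is a face of $A\cup f$ for every pair $f$ of $T$.
\end{lemma}
\begin{proof}
Let $t^-,t^+$ be the neighbors of $t$ in $T$, and let $F\cup t$ be a facet of $A\cup T$ containing $\sigma$. If $F$ contained neither neighbor, then $[F,t,t^-]$ and $[F,t,t^+]$ would have opposite signs by homogeneity, which is impossible for a facet. So the claim holds for one pair, and hence for all.
\end{proof}

\begin{definition}
Two sequences $R,T$ of length at least $5$ form a \emph{grid over $A$} if the following conditions hold.
\begin{itemize}
\item[(i)] $R$ is homogeneous over $T\cup A$, and $T$ is homogeneous over $R\cup A$.
\item[(ii)] For all pairs $e$ of $R$ and $f$ of $T$ there is a point $p(e,f)$ at which $e\cup f$ vanishes, the entries strictly between the members of $e$ or of $f$ are negative, and the rest of $R\cup T\cup A$ is positive.
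\end{itemize}
We omit $A$ if it is empty.
\end{definition}

\begin{lemma}\label{lem:grid}
If \textup{(i)} holds and the third entries of $R$ and $T$ form an edge, then \textup{(ii)} holds.
\end{lemma}
\begin{proof}
As in the previous proof, a facet of $R\cup T\cup A$ through this edge contains a neighbor of each of its two vertices. It thus has the form $e\cup f$, and $[e,f,u]$ has the same sign for all other $u\in R\cup T\cup A$. Homogeneity and antisymmetry of the determinant give the signs for all $e$ and $f$.
\end{proof}

The roles of $R$ and $T$ are symmetric, and we use the next two lemmas in both ways.

\begin{lemma}\label{lem:twin}
Let $(R,T)$ be a grid in which all entries of $R$ are adjacent to all entries of $T$. Let $v\in R$ and $t\in T$ each have at least three entries on either side, and let $r^-,r^+$ be the entries two steps before and after $v$. Suppose that $vbt$ is a triangle, $b\notin R$, and $T$ is homogeneous over $(R\setminus v)\cup b$. Then $(R\setminus v)\cup b$ is convex along every pair of $T$, and $b$ lies on the arc between $r^-$ and $r^+$ that avoids the first entry of $R$.
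\end{lemma}
\begin{proof}
Convexity follows from Lemma \ref{lem:gale}, and the cyclic order does not depend on the pair. The edge $vt$ lies in four facets $e\cup f$ of $R\cup T$. Since $vbt$ is a triangle, $b$ is negative at one of the four points $p(e,f)$. So, along this $f$, the vertex $b$ is beyond an edge at $v$ of the polygon $R$. It is beyond exactly one edge of the polygon $R\setminus v$. Since the edges of $R$ that are visible from $b$ form a path, that edge lies between $r^-$ and $r^+$.
\end{proof}

Next we introduce coordinates. Let $r^-,w,r^+$ and $s^-,t,s^+$ be increasing triples in the two sequences of a grid. Evaluating the linear dependence of these six vectors at the points $p(e,f)$ determines its signs. After positive rescaling we may write
\begin{equation}\label{eq:basis}
o=r^--w+r^+=s^--t+s^+,\qquad \xi=r^--r^+,\qquad \zeta=s^--s^+.
\end{equation}
Then $o,w,\xi,t,\zeta$ is a basis of $\RR^5$. We denote the coefficients of a vector $u$ by $u_o,u_w,u_\xi,u_t,u_\zeta$.

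If $\{r^-,w,r^+\}$ is convex along $f$, let $I_f$ be the segment of points at which $f$ and $w$ vanish, $o=1$ and $-1\le\xi\le1$. Suppose that $\{r^-,w,r^+,u\}$ is convex along $f$ with $r^-,r^+$ consecutive. Then $u$ vanishes somewhere on $I_f$. It increases with $\xi$ on $I_f$ exactly when the cyclic order is $r^-,u,w,r^+$, and in this case we say that $u$ \emph{precedes} $w$.

The following lemma says that a vertex which stays close to $w$ along $T$ depends only weakly on the coordinates $t$ and $\zeta$. Its proof is a computation that we defer to the appendix.

\begin{lemma}\label{lem:tilt}
The family $\Phi$ and an integer $L_0$ can be chosen so that the following holds for every grid $(R,T)$ whose sequences have length at least $L_0$. Let $T^-$ and $T^+$ be subsequences of $T$ of length $100$, lying before $s^-$ and after $s^+$, respectively. Suppose that both are homogeneous over $\{r^-,w,r^+,u\}$, and that along each of their pairs this set is convex with $r^-,r^+$ consecutive. Then
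$$u_\xi\ne0\qquad\text{and}\qquad |u_t|+|u_\zeta|\le\tfrac12|u_\xi|.$$
Along these pairs, $u$ precedes $w$ if and only if $u_\xi>0$.
\end{lemma}

We fix $L_1\ge L_0$ so large that any $L_1-2$ vertices contain a subsequence of length $100$ that is homogeneous over any six given vertices.

\section{Edges with long links}\label{sec:links}
Throughout this section we consider a sequence of simplicial $4$-polytopes with $n\to\infty$. Each is properly colored with $k$ colors, where $k$ is fixed, and
\begin{equation}\label{eq:complete}
\text{only $o(n^2)$ bichromatic pairs are non-edges.}
\end{equation}
A family is \emph{dense} if it has $\Omega(n^2)$ members, possibly after passing to a subsequence of the polytopes. Given a constant $C$, we call an edge \emph{thin} if its degree is at most $C$. We first place many triangles in one common grid.

\begin{lemma}\label{lem:frame}
Consider a dense family of tuples $(v,t,b,c_1,c_2)$ such that $vtb$, $vtc_1$, $vtc_2$ are triangles, not necessarily distinct, and $vt,bt,vc_1,vc_2$ are thin. There are a dense subfamily and two sequences $R,T$ of bounded length, each with one vacant position and at least $L_1$ entries on either side of it, with the following properties. Let $r^\pm\in R$ and $s^\pm\in T$ be the entries two steps from the vacancies. For any member of the subfamily, fill the vacancies with $v$ and $t$. Then:
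\begin{itemize}
\item[(i)] $(R,T)$ is a grid, and all of $R\cup b$ is adjacent to all of $T$.
\item[(ii)] The conclusion of Lemma \ref{lem:twin} holds for $b$.
\item[(iii)] For $c\in\{c_1,c_2\}$ there are subsequences $R^-,R^+$ of length $100$, before $r^-$ and after $r^+$, that are homogeneous over $\{s^-,t,s^+,c\}$. Along each of their pairs this set is convex with $s^-,s^+$ consecutive.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume that each of the five entries has a fixed color, that $(v,t)$ determines the member, and that there are at least $\alpha n^2$ members. Each pair $(b,t)$ or $(v,c_i)$ then occurs in at most $C$ members. Let $V'\ni v$ and $V''\ni t$ be the color classes. Both have at least $\alpha n$ elements.

Take $L$ large and $\eta$ small in terms of $\alpha$, $C$ and $L_1$. Choose $N_0,\dots,N_3$ successively, so that Lemma \ref{lem:windows} applies to sets of size $N_j+1$ with $K=2L+\sum_{i<j}N_i$, and fix windows in all such sets. Let $Z_0,Z_2\subseteq V''$ and $Z_1,Z_3\subseteq V'$ be independent uniformly random subsets with $|Z_j|=N_j$. Let $T_0,T$ be the windows containing $t$ in $Z_0\cup t$ and $Z_2\cup t$. Let $R,R_1$ be the windows containing $v$ in $Z_1\cup v$ and $Z_3\cup v$. Consider the following conditions.
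\begin{itemize}
\item[(a)] The four windows exist, and $v,t$ have at least $L_1$ entries on either side in each.
\item[(b)] $T_0$ is homogeneous over $R\cup R_1$. The window $T$ is homogeneous over $Z_0\cup R\cup R_1$ and over $Z_1\cup b$.
\item[(c)] $R$ is homogeneous over $T_0\cup T$ and over $Z_0\cup c_i$. The window $R_1$ is homogeneous over $Z_1\cup T_0\cup T$ and over $Z_0\cup Z_2\cup c_i$.
\item[(d)] All of $Z_1\cup Z_3\cup v\cup b$ is adjacent to all of $Z_0\cup Z_2\cup t$, and $c_i$ is adjacent to all of $Z_1\cup Z_3$.
\end{itemize}
Let $t$ be uniformly random in $V''$, and ignore the event $t\in Z_2$, which has probability $o(1)$. Given the set $Z_2\cup t$, the vertex $t$ is a uniform element of it. Hence $T$ fails to be homogeneous over a set of permitted size, chosen independently of $t$ and $Z_2$, with probability at most $\eta+o(1)$. The same holds for the other windows.

Sum over all choices of the one further vertex ($v$, $t$, $b$ or $c_i$) on which a requirement depends. We see that each requirement in (b) and (c) fails for at most $(C\eta+o(1))n^2$ members in expectation. Condition (a) fails for $O(\eta+L_1/L)n^2$ members, and (d) fails for $o(n^2)$ members by \eqref{eq:complete}. So for some choice of the $Z_j$, half of the members satisfy (a)--(d). Among these, a dense subfamily has the same sequences $R\setminus v$ and $T\setminus t$ and the same positions of $v$ and $t$.

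Lemmas \ref{lem:grid} and \ref{lem:twin} now give (i) and (ii). They also show that $(T_0,R)$ and $(T,R_1)$ are grids and that $(T_0,R_1)$ is a grid over $\{r^-,r^+\}$. By (b), the two grids involving $T_0$ remain grids if $t$ is replaced by any other entry of $T$.

It remains to prove (iii). Let $g^\pm$ be the entries of $T_0$ two steps from $t$. Choose $R^\pm$ homogeneous over $\{g^-,g^+,s^-,t,s^+,c\}$. By Lemma \ref{lem:gale}, these six vertices are convex along the pairs of $R^\pm$. By (b), and by Lemma \ref{lem:twin} for $(T_0,R)$, the vertices $s^-,t,s^+,c$ lie on one arc from $g^-$ to $g^+$, and $t$ lies between $s^-$ and $s^+$ on this arc. We have to show that $c$ precedes exactly one of $s^-,s^+$.

Let $e$ be a pair of $R_1$ that contains $v$. Along $e$, the set $((T_0\cup T)\setminus t)\cup c$ is convex. By (b), the entries of $T\setminus t$ lie in monotone order on one arc from $g^-$ to $g^+$. By Lemma \ref{lem:twin} for $(T,R_1)$, the vertex $c$ lies between $s^-$ and $s^+$ on this arc. So along $e$ it precedes exactly one of them.

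Fix $s\in\{s^-,s^+\}$, replace $t$ by $s$ in $T_0$, and use the coordinates \eqref{eq:basis} for the triples $g^-,s,g^+$ and $r^-,v,r^+$, in this order. By Lemma \ref{lem:tilt}, we have $|c_\zeta|\le|c_\xi|/2$, and $c$ precedes $s$ along the pairs of $R^\pm$ exactly when $c_\xi>0$. At the ends of $I_e$ we have $v=0$ and $r^\pm>0$, because $(T_0,R_1)$ is a grid over $\{r^-,r^+\}$. Hence $|\zeta|\le1$ there. The increment of $c$ on $I_e$ is therefore $2c_\xi+\theta c_\zeta$ with $|\theta|\le2$, and it has the sign of $c_\xi$. Thus $c$ precedes $s$ along the pairs of $R^\pm$ if and only if it does so along $e$. This proves (iii).
\end{proof}

We call an edge \emph{$\delta$-heavy} if its degree is at least $\delta n$. By \eqref{eq:deg}, a vertex lies in at most $6/\delta$ such edges.

\begin{proposition}\label{prop:heavy}
For every $\eps>0$ there is a $\delta>0$ such that, for large $n$, all but $\eps n^2$ triangles contain exactly one $\delta$-heavy edge.
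\end{proposition}
\begin{proof}
For fixed $\delta$, only $O(n)$ triangles contain two $\delta$-heavy edges. If the claim fails, we may therefore assume that there are $\delta_n\to0$ and at least $\eps n^2/2$ triangles without a $\delta_n$-heavy edge.

\smallskip
{\sf Step 1:} \emph{For fixed $C$, only $o(n^2)$ triangles have three thin edges.} Otherwise apply Lemma \ref{lem:frame} with $c_1=c_2=b$, and let $e$ be a pair of $R^-$. By (ii), $b$ is positive at $p(e,s^-s^+)$. By (iii), it has the sign of $t$ there, which is negative.

\smallskip
{\sf Step 2:} \emph{Choice of a family.} By \eqref{eq:deg}, fewer than $6n/C$ edges at a vertex $v$ are not thin. Their other ends span fewer than $18n/C$ edges of the planar link of $v$. Together with Step 1, this shows that all but $(18/C+o(1))n^2$ triangles have exactly one edge that is not thin. If the four triangles of a facet have this property, then the non-thin edges of the facet form a perfect matching.

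Each triangle shares a facet with six others. So for large $C$ there is a dense family of tuples $(v,t,b,c_1,c_2)$ such that $vbtc_1$ and $vbtc_2$ are distinct facets, $vt,bt,vc_1,vc_2$ are thin, and $\deg(vb)<\delta_nn$. We may assume that $(v,t)$ determines the member and that the colors of $v$ and $t$ are fixed. Apply Lemma \ref{lem:frame}.

The condition that filling the vacancies with $w$ and $t$ gives a grid is a semialgebraic relation of bounded complexity. By Lemma \ref{lem:reg}, after passing to a dense subfamily, there is a product $U\times U'$ that satisfies this relation and contains $(v,t)$ for all members. We may assume that every element of $U$ occurs as some $v$. For $(w,t)\in U\times U'$ we use the coordinates \eqref{eq:basis}.

\smallskip
{\sf Step 3:} \emph{An order.} Let $w\in U$, and let $u\ne w$ be an element of $U$ or the vertex $b$ of some member. Choose subsequences $T^\pm$ of length $100$, before $s^-$ and after $s^+$, that are homogeneous over $\{r^-,w,r^+,u\}$. By Lemma \ref{lem:gale} and parts (i), (ii) of Lemma \ref{lem:frame}, they satisfy the hypothesis of Lemma \ref{lem:tilt}. Hence, for every $t\in U'$,
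\begin{equation}\label{eq:row}
|u_t|+|u_\zeta|\le\tfrac12|u_\xi|\ne0,
\end{equation}
and the sign of $u_\xi$ does not depend on $t$. We write $u<w$ if it is positive and $u>w$ otherwise.

Now fix a member $(v,t,b,c_1,c_2)$ and let $u\in U\cup b$. Modulo $f=s^-t$, write $u\equiv\lambda^-r^-+\lambda^+r^++\mu s^+$. Since $u$ is negative at $p(r^-r^+,f)$, we have $\mu<0$. It is positive at $p(e,f)$ if $e$ ends with $r^-$ or begins with $r^+$, and therefore $\lambda^\pm>0$. So modulo $\langle s^-,t,s^+\rangle$ all of $U\cup b$ lies in the planar cone spanned by $r^-$ and $r^+$. This means that
\begin{equation}\label{eq:cone}
u_w>|u_\xi|,
\end{equation}
and that $<$ is the angular order in this cone. Thus $<$ is a linear order on $U$, and each $b$ lies in a well-defined gap of it.

For at most $2n$ edges $vb$ the vertex $v$ is next to the gap of $b$. These edges account for at most $2\delta_nn^2=o(n^2)$ members. For each remaining member, let $w$ be the neighbor of $v$ in $U$ on the side of $b$. Then $w$ lies strictly between $v$ and $b$. Each pair $(w,t)$ arises at most twice, so \eqref{eq:complete} implies that $wt$ is an edge for some member.

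\smallskip
{\sf Step 4:} \emph{This is impossible.} We use the coordinates for $(w,t)$. Let $c\in\{c_1,c_2\}$. Lemma \ref{lem:frame}(iii) and Lemma \ref{lem:tilt} give $|c_w|+|c_\xi|\le|c_\zeta|/2\ne0$. Working modulo $t$ and $c$, we eliminate $\zeta$ from $u\in\{v,b\}$. By \eqref{eq:row}, this changes $u_w$ and $u_\xi$ by at most $|u_\xi|/4$. By \eqref{eq:cone}, both new coefficients of $w$ are positive, while the new coefficients of $\xi$ still have opposite signs. Therefore
$$w=a\,v+a'b+\lambda o+\mu t+\nu c\qquad\text{with }a,a'>0.$$
At a point defining the facet $vbtc$ we have $w>0$ and $o=s^-+s^+>0$, so $\lambda>0$. At a point defining the edge $wt$ the forms $v,b,c,o$ are positive, so $\nu<0$. Hence $[v,b,t,w,c]$ has the same sign as $[v,b,t,w,o]$, for both $c=c_1$ and $c=c_2$. However, since $vbtc_1$ and $vbtc_2$ are facets, $[v,b,t,c_1,w]$ has the sign of $[v,b,t,c_1,c_2]$, and $[v,b,t,c_2,w]$ has the opposite sign. This is a contradiction.
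\end{proof}

\section{The upper bound for polytopes}\label{sec:main}
We are ready to prove the main result of this article.

\begin{theorem}\label{thm:main}
For all $k\ge4$ and $\alpha>0$ there are $\eps>0$ and $n_0$ with the following property. Let $P$ be a simplicial $4$-polytope on $n\ge n_0$ vertices whose graph is properly colored with $k$ colors. If at least $\alpha n^2$ pairs of vertices are bichromatic, then at least $\eps n^2$ bichromatic pairs are not edges of $P$.
\end{theorem}
\begin{proof}
Otherwise there is a sequence of polytopes satisfying \eqref{eq:complete} that have $\Omega(n^2)$ edges, and hence $\Omega(n^2)$ triangles.

Call an edge \emph{$\delta$-good} if each of its ends is joined by $\delta$-heavy edges to at least two vertices of its link. Suppose that an edge is not $\delta$-heavy and that all triangles of all facets through it contain exactly one $\delta$-heavy edge. Then the heavy edges of each such facet form a perfect matching, so the link alternates between heavy neighbors of the two ends, and the edge is $\delta$-good. By Proposition \ref{prop:heavy} and \eqref{eq:complete}, the bichromatic pairs that are not $\delta$-good edges thus form an arbitrarily small fraction of all pairs, for suitable $\delta$ and large $n$.

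By Proposition \ref{prop:heavy}, some edge $zz'$ has degree $\Omega(n)$. Orient its link. Choose a set $S$ of $\Omega(n)$ disjoint edges $(x,y)$ of the link, with $y$ following $x$, such that all $x$ have one color and all $y$ have one color. Call $((x,y),(x',y'))\in S^2$ \emph{regular} if
\begin{itemize}
\item $yx'$ is a $\delta$-good edge,
\item $xc$ is a $\delta'$-good edge whenever $x'c$ is $\delta$-heavy,
\end{itemize}
and the same holds with the letters $x$ and $y$ exchanged. The $\delta$-heavy edges form a graph of maximum degree at most $6/\delta$, and $c$ differs in color from $x$. So we can choose $\delta$, and then $\delta'\le\delta$, such that all but $|S|^2/1000$ elements of $S^2$ are regular. Take $L$ large in terms of $\delta'$, and apply Lemma \ref{lem:windows} to $S$ with $K=2L+2$ and a small $\eta$.

\smallskip
{\sf Step 1:} \emph{Two interleaved sequences.} Let $W_1,W_2,W_3$ be independent random windows. With probability at least $0.9$, for all $i\ne j$ the window $W_i$ is homogeneous over $W_j\cup zz'$, and the $y$'s of $W_i$ are adjacent to the $x$'s of $W_j$. These two sequences then form a grid over $zz'$. Let $p_{ij}$ be its point at which the first two entries of each vanish.

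If $(x_1,y_1),(x_2,y_2)$ are the first two entries of $W_i$, then $x_1,y_1,x_2,y_2$ is a convex quadrilateral along $zz'$. Hence there is a form
$$\phi_i=a_1x_1+a_2x_2-a_3y_1-a_4y_2\in\langle z,z'\rangle\qquad\text{with }a_1,\dots,a_4>0.$$
Suppose that, for all $i\ne j$, the first two $x$'s of $W_i$ and the first two $y$'s of $W_j$ are positive at $p_{ij}$. Then $\phi_i(p_{ij})>0>\phi_j(p_{ij})$. Each $\phi_i$ therefore changes sign in the quadrant $z,z'>0$, so it is positive exactly on a set $\{z/z'>\theta_i\}$ or $\{z/z'<\theta_i\}$ there. Two of these three sets are nested. This contradicts the existence of both $p_{ij}$ and $p_{ji}$.

So one of twelve events occurs: for some $i\neq j$, one of the first two $x$'s of $W_i$, or one of the first two $y$'s of $W_j$, is negative at $p_{ij}$. The two alternatives differ only by exchanging the letters, so we may assume that an event of the first kind has probability at least $0.9/12$. The probability that more than half of $W_i\times W_j$ is not regular is less than $0.01$.

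We thus obtain windows $W=((x_j,y_j))_j$ and $W'$ for which the event occurs and at least half of $W\times W'$ is regular. Let $X'$ be the sequence of $x$'s of $W'$. After reversing $W$ if necessary, homogeneity gives
\begin{equation}\label{eq:slab}
x_j<0\text{ at }p(y_jy_{j'},f)\qquad\text{for all $j<j'$ and all pairs $f$ of $X'$.}
\end{equation}

{\sf Step 2:} \emph{Three facets through one triangle.} Choose consecutive entries $x'_-,x',x'_+$ of $X'$ such that the entry of $W'$ containing $x'$ forms regular pairs with at least $L/3$ entries of $W$. For each such entry $(x_j,y_j)$ there are vertices $c$ and $u\ne u'$ such that
$$y_jx'c,\qquad x_jcu,\qquad x_jcu'$$
are triangles and $x'c,cu,cu'$ are $\delta'$-heavy. There are at most $(6/\delta')^3$ possible triples $(c,u,u')$. By the pigeonhole principle and Ramsey's theorem, we find four entries, relabeled $j=1,\dots,4$, that have the same triple and are homogeneous over $A=\{x'_-,x',x'_+,c,u,u'\}$. Since the coloring is proper, $x_j$ is not adjacent to $x'$, so $u,u'\ne x'$.

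By Lemma \ref{lem:gale}, $y_jy_{j+1}x'c$ is a facet of $A\cup y_jy_{j+1}$. Let $q_j$ be a point defining it. This point is a positive combination of $p(y_jy_{j+1},x'_-x')$ and $p(y_jy_{j+1},x'x'_+)$. Hence $x_j(q_j)<0$ by \eqref{eq:slab}, and $y_i(q_j)>0$ for $i\ne j,j+1$. It follows that a point defining the triangle $y_2x'c$ of $P$ is a positive combination of $q_1$ and $q_2$. Since $x_1$ is positive there, we get $x_1(q_2)>0$. In the same way, $y_3x'c$ gives $x_3(q_2)>0$.

Write $u\equiv\lambda_1x_1+\lambda_2x_2+\lambda_3x_3$ modulo $x'$ and $c$. By homogeneity, the determinants $[x',c,x_i,x_j,u]$ with $i<j$ have the same sign. By Cramer's rule, so do $\lambda_1,-\lambda_2,\lambda_3$. Evaluating at $q_2$ shows that this sign is positive. Thus $u$ lies on the same side of the hyperplane $\langle x',c,x_1,x_2\rangle$ as $x_3$, and so does $u'$. Hence $x_1x_2cx'$ is a facet of $\{x_1,x_2,x',c,u,u'\}$. By Lemma \ref{lem:gale}, so are $x_1x_2cu$ and $x_1x_2cu'$. A triangle cannot lie in three facets, and the proof is complete.
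\end{proof}

\section{Balanced spheres with many edges}\label{sec:spheres}
We now show that Theorem \ref{thm:main} fails for spheres. The construction needs a colored extension lemma. Its first half is due to Adiprasito and Pat\'akov\'a \cite{AP}, and the recoloring follows an idea of Izmestiev, Klee and Novik \cite{IKN}.

\begin{lemma}\label{lem:ext}
Let $\Gamma$ be a properly $4$-colored complex that embeds piecewise linearly in $S^3$. Then $\Gamma$, with its coloring, is an induced subcomplex of a balanced $3$-sphere $H$ with the following property:
\begin{itemize}
\item[$(*)$] If $\rho\ne\emptyset$ is a face of $H$ with no vertex in $\Gamma$, and $F(\rho)$ is the set of vertices $u\in\Gamma$ with $\rho\cup u\in H$, then $\rho\cup F(\rho)\in H$.
\end{itemize}
\end{lemma}
\begin{proof}
By \cite[Theorem 2]{AP}, $\Gamma$ is a subcomplex of some triangulation of $S^3$. Stellarly subdivide all faces outside $\Gamma$, in order of decreasing dimension. This makes $\Gamma$ induced, and doing it a second time gives $(*)$.

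Property $(*)$ survives the subdivision of an edge $au$ with $a\notin\Gamma$. To see this, let $\rho$ be a face of the subdivision with no vertex in $\Gamma$. Obtain an old face $\hat\rho$ by replacing the new vertex, if present, with the vertices of $au$ outside $\Gamma$. The new set $F(\rho)$ equals the old set $F(\hat\rho)$, with $u$ removed if $a\in\rho$. Together with $\rho$ it forms a face.

We color the vertices outside $\Gamma$ one at a time. Declare an uncolored vertex $a$ \emph{active}. For $i=1,2,3$, subdivide every edge that joins an active vertex to a vertex of color $i$, give the active vertices color $i$, and make the new vertices the active ones. Active vertices are pairwise non-adjacent, so the coloring stays proper. The vertices that are active at the end lie in the interior of old facets formed by $a$ and vertices of colors $1,2,3$. They can receive color $4$.
\end{proof}

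\begin{theorem}\label{thm:spheres}
There are balanced $3$-spheres on $n$ vertices, for all large $n$, with $(3/8-o(1))n^2$ edges.
\end{theorem}
\begin{proof}
Color the graph of the cube $\FF_2^3$ with four colors, giving antipodal vertices the same color. Three suitable edges meet every square exactly once. Twisting along them gives a double cover $G$ with $16$ vertices and no $4$-cycles. It is cubic, with bipartition $X\cup Y$, and the three neighbors of a vertex have distinct colors. Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the unit vectors, with indices modulo $3$.

Fix $r$, and let $\Gamma$ consist of disjoint copies $G_1,\dots,G_r$ of $G$ together with the following faces.
\begin{itemize}
\item For each vertex $u$, with neighbors $u_1,u_2,u_3$, add the triangles $uu_1u_2$ and $uu_2u_3$. We say that they are \emph{centered} at $u$.
\item For $a<b$, add the tetrahedron $e\cup e'$ whenever $e\in G_a$ is an edge in direction $\mathbf e_i$ and $e'\in G_b$ covers the translate by $\mathbf e_{i+1}$ of the edge covered by $e$.
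\end{itemize}
The coloring of $\Gamma$ is proper. The six vectors $\mathbf e_{i+1}$ and $\mathbf e_i+\mathbf e_{i+1}$ are exactly the differences of cube vertices of distinct colors. So each bichromatic pair from different copies lies in exactly one tetrahedron.

To embed $\Gamma$ in $S^3$, thicken the graphs to oriented ribbon surfaces. Draw each triangle as a thin sliver along its two graph edges, tilted above the surface if it is centered in $X$ and below otherwise. Then add the tetrahedra one at a time. The current complex is homotopy equivalent to a graph, so its complement is connected. Attach thin fins along $e$ and $e'$, join them by an arc in the complement, and thicken to a ball that meets the complex in $e$ and $e'$ only. Let $H$ be given by Lemma \ref{lem:ext}.

Subdivide each edge $e=xy$ of each copy of $G$, where $x\in X$, into a path
$$x=(e,0),\ (e,1),\ \dots,\ (e,2m+1)=y.$$
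In each centered triangle, with graph edges $e,e'$, draw the \emph{rungs} $(e,j)(e',j)$ and one diagonal in each resulting quadrilateral. Extending by joins gives a subdivision $H'$ of $H$. Send $(e,j)$ to a vertex $x^j$ if $j$ is even and to $y^j$ if $j$ is odd. Keep the vertices outside $\Gamma$, and let $\Delta$ be the image of $H'$. Giving $u^j$ the color of $u$ makes $\Delta$ balanced. The identifications amount to contracting some of the rungs, and the contracted rungs form disjoint paths.

We claim that $\Delta$ is a sphere. A \emph{step} replaces, in a face of $H'$, one end of a contracted rung by the other, provided that the face and the rung lie in a common face. Consider two faces of $H'$ that map bijectively onto the same face $\sigma$ of $\Delta$. They are connected by steps in which every vertex moves directly along its path of rungs. Indeed, there are three cases.
\begin{itemize}
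\item If $\sigma$ has a nonempty part $\rho$ outside $\Gamma$, both faces lie in the subdivision of $\rho\cup F(\rho)$. The map is injective there unless $F(\rho)$ is a centered triangle, and then one step suffices.
\item If otherwise $\sigma$ meets two copies of $G$, both faces lie in one subdivided tetrahedron of $\Gamma$. The map is injective there.
\item If $\sigma$ lies in one copy, the claim is clear for a vertex. An edge $x^jy^{j\pm1}$ comes from a segment of $xy$ and from diagonals that are one step away from this segment. All other faces have a single preimage, since $G$ has no $4$-cycles.
\end{itemize}
Contract the rungs one at a time. The claim about steps shows that, whenever $aa'$ is the next edge to be contracted and $\tau\cup a$, $\tau\cup a'$ are faces, $\tau\cup aa'$ is a face too. A contraction with this property preserves the PL type of a manifold \cite[Theorem 1.4]{Nev}. Hence $\Delta$ is a sphere.

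There are $N=16r(m+1)$ vertices $u^j$, and the number of other vertices does not depend on $m$. Any two vertices $u^j$ of different colors and from different copies are adjacent. This gives $\frac38(1-\frac1r)N^2$ edges. Connected sums with balanced $3$-spheres on $8$ and $11$ vertices add $4$ and $7$ vertices and remove no edge, so all large numbers of vertices can be reached. Letting $m\to\infty$ and then $r\to\infty$ finishes the proof.
\end{proof}

\section{Face numbers and graded Betti numbers}\label{sec:cons}
We conclude by comparing the two classes.

\begin{corollary}\label{cor:f}
There is an $\eps>0$ such that the following hold.
\begin{itemize}
\item[(i)] For large $n$, every balanced $4$-polytope on $n$ vertices has at most $(3/8-\eps)n^2$ edges and at most that many facets.
\item[(ii)] There are only finitely many combinatorial types of balanced neighborly $4$-polytopes.
\item[(iii)] For every large $n$, there is a balanced $3$-sphere on $n$ vertices whose $f$-vector is not that of any balanced $4$-polytope.
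\item[(iv)] For every $d\ge4$, infinitely many flag $f$-vectors of balanced $(d-1)$-spheres are not flag $f$-vectors of balanced $d$-polytopes.
\end{itemize}
\end{corollary}
\begin{proof}
For (i) we may assume that there are at least $n^2/4$ edges. There are at most $3n^2/8$ bichromatic pairs, so Theorem \ref{thm:main} applies. Part (ii) follows from (i), and (iii) follows from (i) and Theorem \ref{thm:spheres}.

For (iv), suspend the spheres from (iii) $d-4$ times. A balanced sphere in which some color class has two vertices is the suspension of the link of either of them, and links in polytopes are polytopal. So a balanced polytope with the flag $f$-vector of such a suspension would give a balanced $4$-polytope with the $f$-vector of the original sphere.
\end{proof}

Let $\FF[\Delta]$ be the Stanley-Reisner ring of a balanced $3$-dimensional complex $\Delta$ over a field $\FF$. Let $B_i(\Delta)$ be the graded Betti number $\beta_{i,i+2}$ of the complete $4$-partite graph on the color classes of $\Delta$, regarded as a $1$-dimensional complex. By \cite[Theorem 3.1]{JKV}, we have $\beta_{i,i+2}(\FF[\Delta])\le B_i(\Delta)$. This bound is asymptotically sharp for spheres, but not for polytopes.

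\begin{corollary}
Fix $i\ge1$, and consider balanced $3$-spheres $\Delta$ on $n\to\infty$ vertices with at least $n/5$ vertices of each color. The maximum of $\beta_{i,i+2}(\FF[\Delta])/B_i(\Delta)$ over these spheres tends to $1$. Over boundaries of polytopes it is eventually at most $1-\eps_i$, for some $\eps_i>0$.
\end{corollary}
\begin{proof}
By Hochster's formula, $\beta_{i,i+2}(\FF[\Delta])$ is the sum of $\dim H_1(\Delta_W;\FF)$ over all vertex sets $W$ of size $i+2$. Each term is at most the cycle rank of the complete multipartite graph on $W$. These ranks add up to $B_i(\Delta)=\Theta(n^{i+2})$.

The inequality is strict if $W$ contains a bichromatic non-edge and a vertex of a third color. For polytopes, Theorem \ref{thm:main} provides $\Omega(n^{i+2})$ such sets. Equality holds if $W$ contains neither a triangle of $\Delta$ nor a bichromatic non-edge. For the spheres of Theorem \ref{thm:spheres}, whose color classes have size $n/4+o(n)$, this covers all but $o(n^{i+2})$ sets.
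\end{proof}

Our proof does not determine the best constant in Corollary \ref{cor:f}(i), and it does not extend directly to higher dimensions. We know of no polytopes that do asymptotically better than Example \ref{ex:join}, which suggests the following conjecture.

\begin{conjecture}
A balanced $4$-polytope on $n$ vertices has at most $(1/4+o(1))n^2$ edges. For every even $d\ge4$, there are only finitely many balanced $d$-polytopes in which all sets of $d/2$ vertices with distinct colors are faces.
\end{conjecture}

\section{Appendix}
\begin{proof}[Proof of Lemma \ref{lem:windows}]
It suffices to control the polynomial inequalities that define the relations in $\Phi$. Once the arguments from $A$ are fixed, each becomes an inequality $\phi(\mu(\omega))>0$. Here $\omega$ is an increasing $j$-tuple of entries with $j$ bounded, $\mu(\omega)$ is the vector of its monomials up to a fixed degree, and $\phi$ is a linear form. The number of forms $\phi$ is bounded in terms of $K$. Let $D$ exceed the length of all vectors $\mu(\omega)$.

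Order $S$ arbitrarily. For $j$-tuples $\omega_1<\dots<\omega_D$, choose a dependence $\sum\lambda_i\mu(\omega_i)=0$ with some $\lambda_i>0$. Color their concatenation by the set $I=\{i:\lambda_i>0\}$. Let $L'$ be a large multiple of $L$. By Ramsey's theorem, we can repeatedly remove sequences of length $L'$ that are monochromatic for every $j$, until at most $\eta|S|/2$ elements remain. Cut each sequence into consecutive windows.

Suppose that $D$ windows of one sequence each contain tuples with both truth values of $\phi(\mu(\omega))>0$. In the $i$th of them choose $\omega_i$ so that the inequality holds exactly when $i\in I$. Then $\sum\lambda_i\phi(\mu(\omega_i))>0$, which is absurd. So the number of windows of a sequence that meet $A$ or fail to be homogeneous over $A$ is bounded in terms of $K$. For large $L'$ they make up at most a fraction $\eta/2$ of the sequence.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tilt}]
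For pairs $e,e'$ of $R$ and increasing triples $g,g'$ of $T$, put
$$\chi(e,e';g,g')=\frac{[e,g]\,[e',g']}{[e,g']\,[e',g]}.$$
This is positive by homogeneity. We include the relations $\chi>1.001$ and $\chi<1.001^{-1}$ in $\Phi$.

We claim that neither relation holds for $e<e'$ and $g<g'$, if $L_0$ is large. Suppose that the first holds, and hence holds for all such arguments. Take long sequences $e_1<e_2<\cdots$ and $g_1<g_2<\cdots$. Since $\chi$ is multiplicative in both directions, keeping only every $h$th term makes all ratios exceed $1.001^{h^2}>11!$ for large $h$. In the $11\times11$ matrix $([e_i,g_j])$, the diagonal term of the determinant then exceeds every other term by a factor of $11!$. So this matrix is invertible, although its rank is at most $\dim\bigwedge^2\RR^5=10$. For the second relation, reverse the columns.

Now let $r^-,w,r^+$ be the first three entries of $R$, and let $t_1,\dots,t_{100}$ be the first entries of $T$. Comparing with a later pair and a later triple writes any $\chi$ formed from these entries as a product of four of the ratios just bounded, or their inverses. It therefore lies in $[0.99,1.01]$.

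Let $f_l=t_lt_{l+1}$. In the affine plane $w=r^+=0$, $r^-=1$, the points $a_l=p(wr^+,f_l)$ form a convex polygonal line. Choose three of them that span a triangle of maximal area, and a Euclidean metric in which this triangle is equilateral with side $1$. All $a_l$ lie in an equilateral triangle with side $2$, so the line has length at most $6$. Its exterior angles add up to at most $2\pi$. Hence there is an $m$ with $4\le m\le97$ such that
\begin{itemize}
\item none of the three chosen points has an index in $[m-2,m+1]$,
\item $|a_m-a_{m-1}|\le1/10$,
\item the exterior angles at $a_{m-1}$ and $a_m$ are at most $\pi/4$.
\end{itemize}
Indeed, these conditions exclude at most $12+60+16$ of the $94$ values. Put $(s^-,t,s^+)=(t_{m-1},t_m,t_{m+1})$, and call $f_l$ \emph{far} if it avoids these three entries.

Use $(\zeta,t)$ from \eqref{eq:basis} as coordinates on both planes $w=0$, $o=1$, $\xi=\pm1$. The plane $\xi=1$ is the one considered above. The lines $s^-,t,s^+$ cut out a triangle of diameter at most $1/10$, with vertices $(\pm1,0)$ and $(0,-1)$.

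The segment $I_{f_l}$ joins $a_l$ to a point $a'_l$ of the plane $\xi=-1$. The edges $a_l-a_{l-1}$ and $a'_l-a'_{l-1}$ are parallel, as both lie on $t_l=0$. By Cramer's rule their ratio is
$$\frac{[r^-,w,t_{l-1},t_l,t_{l+1}]}{[w,r^+,t_{l-1},t_l,t_{l+1}]}$$
times a factor that does not depend on $l$. The ratio equals $1$ for $l=m$, so it always lies in $[0.99,1.01]$. Since $a'_m=a_m$, we obtain $|a_l-a_l'|\le0.06$ for all $l$.

Let $u\notin\RR w$ be a vector that vanishes somewhere on $I_{f_l}$ for every far $f_l$. Let $\ell=u_\zeta\zeta+u_tt$, with Euclidean norm $\|\ell\|$. At the three chosen points we have $|u_o+\ell|\le|u_\xi|+0.06\|\ell\|$. Their triangle has width at least $\sqrt3/2$ in every direction, so $\|\ell\|\le3|u_\xi|$. In particular $u_\xi\ne0$. The vectors $(1,0)$ and $(0,1)$ have length at most $1/20$ and $1/10$, so $|u_t|+|u_\zeta|\le0.45|u_\xi|$. Finally, the increment of $u$ on $I_{f_l}$ is $2u_\xi+\ell(a_l-a_l')$, which has the sign of $u_\xi$.

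We have shown that, for some $m$, the tuple $(r^-,w,r^+,t_1,\dots,t_{100})$ has the following property: every $u\notin\RR w$ that vanishes somewhere on each far segment satisfies $|u_t|+|u_\zeta|\le|u_\xi|/2\ne0$, and its increments on the far segments have the sign of $u_\xi$. By the Tarski-Seidenberg theorem this property is semialgebraic, and we include it in $\Phi$ for each $m$. By homogeneity it then holds for all increasing tuples of the grid. Apply it to $m-2$ entries of $T^-$, followed by the given $s^-,t,s^+$ and $99-m$ entries of $T^+$. Both $T^-$ and $T^+$ contribute a far pair, so their homogeneity gives the last assertion of the lemma.
\end{proof}
\end{document}
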